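\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf STABLE PERIODIC SOLUTIONS OF THE COUPLED FLOW OF LI-YUAN-ZHANG}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
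{\small It is shown that the $\kappa$-LYZ flow of a K\"ahler metric and a closed $(1,1)$-form can fail to converge in a K\"ahler class containing a K\"ahler-Einstein metric, and that the failure can occur for an open set of initial data. For all values $\kappa>0$, $\lambda\in\R$ of the parameters and in every dimension $n\geq2$, there is a product of curves on which the flow has an exponentially attracting, non-stationary, periodic solution. This solution can be taken arbitrarily close to the K\"ahler-Einstein metric. The result covers the original flow of Li, Yuan, and Zhang, and the parabolic version of the elliptic system of Chen and Cheng. The dimension is optimal when $\lambda\leq0$, as there are then no such solutions on Riemann surfaces.}
\end{abstract}

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$. This paper is concerned with the long-time behavior of the system
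\begin{eqnarray}
\p_t\om_t&=&-Ric(\om_t)+\lambda\om_t+\alpha_t,\label{flow1}\\
\p_t\alpha_t&=&\kappa\,\ddb\,\tr_{\om_t}\alpha_t,\label{flow2}
\end{eqnarray}
where $\om_t$ is a K\"ahler metric, $\alpha_t$ is a closed real $(1,1)$-form, $\kappa>0$ and $\lambda\in\R$. The right hand side of (\ref{flow2}) is equal to $-\kappa\bar\p\bar\p^\dagger\alpha_t$. The case $\kappa=1$, $\lambda=-1$ is due to Li, Yuan, and Zhang \cite{LYZ}. The general case is due to Fei, Guo, and Phong \cite{FGP}, who named it the $\kappa$-LYZ flow. As in these papers, we impose the condition
\begin{equation}\label{class}
[\alpha_0]=2\pi c_1(X)-\lambda[\om_0],
\end{equation}
under which both cohomology classes are constant in time. The stationary points are then the metrics $\om\in[\om_0]$ of constant scalar curvature, paired with $\alpha=Ric(\om)-\lambda\om$.

\medskip
There are two reasons for asking whether the flow converges. First, Chen and Cheng \cite{CC} proved that a metric of constant scalar curvature exists when the K-energy is proper. As noted in \cite{FGP}, the flow with $\lambda=0$ is the parabolic counterpart of the pair of second order equations that they used, so one may hope that properness also forces the flow to converge. Second, the flow was put forward in \cite{FGP} as a model for the coupled Ricci flows arising in string theory. The Ricci flow on a compact manifold has no periodic solutions other than solitons \cite{P}, and the same holds after coupling to a scalar field or a harmonic map \cite{List,Mu}. The $\kappa$-LYZ flow seemed to fit this pattern. A monotone energy $M$ of Mabuchi type was found in \cite{FGP}, and convergence was proved there for $\kappa\neq1$ and $\lambda<0$ under two hypotheses: uniform $C^0$ bounds for $\om_t$, $\om_t^{-1}$ and $\alpha_t$, and a lower bound for $M$.

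\medskip
Our main result is that convergence fails, even for generic initial data. For every $\kappa>0$, $\lambda\in\R$ and $n\geq2$, we construct a K\"ahler-Einstein manifold of general type on which the flow has a non-stationary periodic solution, and this solution attracts all nearby solutions exponentially fast (Theorem \ref{main} and Corollary \ref{cor}). In these examples the K-energy is proper, the flow exists for all time, and $\om_t$ and $\alpha_t$ stay as close as we wish to the stationary point in any given $C^l$ norm. Thus no a priori estimate can yield convergence in general, and the lower bound for $M$ cannot be removed from the criterion of \cite{FGP}. There is also no function of the pair $(\om,\alpha)$ which decreases strictly along all non-stationary solutions. This does not conflict with the monotonicity of $M$, because $M$ involves a normalization of the potential of $\alpha_t$ which depends on the past of the solution. In the other direction, we show that for $\lambda\leq0$ non-stationary periodic solutions do not exist on Riemann surfaces, and that in any dimension they require a velocity of definite size (Theorem \ref{curves}).

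\medskip
The starting point is that eliminating $\alpha_t$ turns the flow into a damped wave equation for the K\"ahler potential. On a negatively curved K\"ahler-Einstein manifold, an eigenfunction of the Laplacian with small eigenvalue $\e^2$ oscillates with frequency of order $\e$, while it is damped only at a rate of order $\e^2$. Resonances between such modes can therefore compete with the damping. On a product of two curves, the mixed components of $\ddb\varphi$ can reverse the sign of one interaction coefficient, so that two modes with frequencies in the ratio $1:2$ amplify each other. A third mode, with three times the lowest frequency, stops the growth. We arrange these resonances, and no others, on products of long hyperelliptic curves.

\medskip
We close by placing these results among earlier ones. Extension criteria for the flow are in \cite{LYZ,LY}, and conjectures about its existence time are collected in \cite{LL}. They are not affected by our solutions, which exist for all time. An elliptic counterpart of the flow is studied in \cite{SS}. The Calabi flow has recently been reported to develop a finite-time singularity in a class of constant scalar curvature \cite{O}. The phenomenon found here is of a different kind, and cannot occur for the Calabi flow or the pseudo-Calabi flow \cite{CZ}, along which the K-energy decreases. Mutual amplification of resonant waves is known in plasma physics and fluid mechanics as explosive instability \cite{Cr}. We also borrow the theory of strings of Stieltjes and Krein \cite{KK}, the independence of squared eigenfunctions from inverse spectral theory \cite{PT}, and Colin de Verdi\`ere's use of Brouwer's theorem to prescribe eigenvalues exactly \cite{CdV}. In our examples $\alpha_t$ is negative definite. We leave open whether convergence can fail when $[\alpha_0]$ is a K\"ahler class and $\lambda\le0$.

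\section{Periodic Solutions near a K\"ahler-Einstein Metric}

We write $\Delta_\om f=\tr_\om\ddb f$ and $R=\tr_\om Ric(\om)$. The main theorem is the following.

\begin{theorem}\label{main}
Let $n\geq2$, $\kappa>0$, $\eta>0$ and an integer $l\geq0$ be given. There exist a number $\lambda_0>0$ and a product $X$ of $n$ compact curves of genus at least two, with K\"ahler-Einstein metric $\om$ normalized by $Ric(\om)=-\om$, such that the following holds whenever $|\lambda|\leq\lambda_0$.

{\rm (a)} The $\kappa$-LYZ flow has a smooth, periodic, non-stationary solution $(\om_t,\alpha_t)$, $t\in\R$, with $[\om_t]=[\om]$, $[\alpha_t]=-(1+\lambda)[\om]$, and
$$\|\om_t-\om\|_{C^l(\om)}+\|\alpha_t+(1+\lambda)\om\|_{C^l(\om)}\leq\eta .$$

{\rm (b)} Let $0<\gamma<1$. If smooth initial data in these two classes are sufficiently close to $(\om_0,\alpha_0)$ in $C^\gamma$, then the corresponding solution $(\om_t',\alpha_t')$ exists for all $t\geq0$. Moreover, for some $t_0\in\R$, the difference $(\om'_t-\om_{t+t_0},\alpha_t'-\alpha_{t+t_0})$ tends to $0$ exponentially fast in $C^\infty$.
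\end{theorem}

\begin{corollary}\label{cor}
For every $n\geq2$, $\kappa>0$ and $\lambda\in\R$, there is a K\"ahler class on a compact $n$-dimensional manifold which contains a K\"ahler-Einstein metric, has proper K-energy, and has the following property. For a non-empty open set of initial data satisfying (\ref{class}), the flow exists for all time, the metrics are uniformly equivalent, all derivatives of $\om_t$ and $\alpha_t$ are uniformly bounded, and the flow does not converge. Along these solutions, the energy $M$ of \cite{FGP} tends to $-\infty$.
\end{corollary}

\pf The rescaling $\om\to c\,\om$, $t\to ct$, $\alpha\to\alpha$ replaces $\lambda$ by $\lambda/c$, so every $\lambda$ is covered by Theorem \ref{main}. The K-energy is always proper in a positive multiple of an ample canonical class. By \cite[\S4.1]{FGP}, $-dM/dt$ is the mean of $|\nabla\dot\varphi|^2$, where $\varphi$ is the potential of $\om_t$. This is asymptotic to a non-negative periodic function of $t$ which is not identically zero. \qed

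\subsection{The flow as a damped wave equation}

Let $\om$ be any K\"ahler metric, and write $\om_t=\om_\varphi=\om+\ddb\varphi$. Equation (\ref{flow1}) says that
$$\alpha_t=\ddb\dot\varphi+Ric(\om_\varphi)-\lambda\om_\varphi .$$
Since $\p_tRic(\om_\varphi)=-\ddb\Delta_\varphi\dot\varphi$, equation (\ref{flow2}) is then equivalent to
\begin{equation}\label{wave0}
\ddot\varphi=(1+\kappa)\Delta_\varphi\dot\varphi+\lambda\dot\varphi+\kappa R(\om_\varphi)+c(t),
\end{equation}
where $c(t)$ is constant in space.

Assume now that $Ric(\om)=-\om$. Put $A=-\Delta_\om$, $H=\ddb\varphi$ and $U=\log(\om_\varphi^n/\om^n)$, so that $R(\om_\varphi)+n=\Delta_\varphi(\varphi-U)$. We denote by $\la f\ra$ the mean of $f$ with respect to $\om^n$, set $\Pi f=f-\la f\ra$, and normalize $\la\varphi\ra=0$. Then (\ref{wave0}) becomes
\begin{equation}\label{wave}
\cL\varphi:=\ddot\varphi+\big((1+\kappa)A-\lambda\big)\dot\varphi+\kappa(A^2+A)\varphi=\Pi\cN(\varphi),
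\end{equation}
where
$$\cN(\varphi)=(\Delta_\varphi-\Delta_\om)\big((1+\kappa)\dot\varphi+\kappa\varphi-\kappa U\big)-\kappa\Delta_\om(U-\Delta_\om\varphi).$$
The expression $\cN(\varphi)$ is a finite sum of contractions of $\om_\varphi^{-1}$ and of the components of
$$J\varphi=(H,\nabla H,\nabla^2H,\dot H).$$
It is thus a universal convergent power series in $J\varphi$. It begins with the quadratic terms
\begin{equation}\label{quad}
\cQ(\varphi)=-\kappa|H|^2-(1+\kappa)(H,\dot H)+\kappa(H,\ddb\Delta_\om\varphi)+\frac\kappa2\Delta_\om|H|^2,
\end{equation}
where $(H,H')=H_{j\bar k}H'_{k\bar j}$ in a unitary frame.

\subsection{A system of three resonant modes}

We shall reduce (\ref{wave}) to a vector field on $\C^3$, which we describe first. Given $0<\mu<3/4$ and non-zero real numbers $P,P'$, let
\begin{equation}\label{B}
\begin{gathered}
B_{1,12}=4\mu P,\qquad B_{2,11}=(4\mu-3)P,\\
B_{1,23}=4(8+\mu)P',\qquad B_{2,13}=(5+4\mu)P',\qquad B_{3,12}=4\mu P',
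\end{gathered}
\end{equation}
with $B_{i,jk}=B_{i,kj}$. Let $I=\{\pm1,\pm2,\pm3\}$. For $\xi\in\C^3$ we set $\xi_{-k}=\bar\xi_k$, and define
\begin{equation}\label{V}
V_k(\xi)=-k^2\xi_k+\frac{i\sqrt\kappa}{(1+\kappa)k}\sum_{j,j'\in I,\ j+j'=k}B_{|k|,|j||j'|}\,\xi_j\xi_{j'},\qquad k\in I.
\end{equation}
Only the coefficients listed in (\ref{B}) occur. The real vector field $V$ is invariant under the rotations $\xi_k\mapsto e^{ik\theta}\xi_k$. Its dynamics is governed by the two numbers
\begin{equation}\label{b}
b_1=\frac{8+\mu}{3\mu}\Big(\frac{P'}{P}\Big)^2,\qquad b_2=\frac{2(5+4\mu)}{3(3-4\mu)}\Big(\frac{P'}{P}\Big)^2.
\end{equation}

\begin{lemma}\label{ode}
There is an open neighborhood $\cU$ of $(2,0)$ in $\R^2$ with the following property. If $(b_1,b_2)\in\cU$, then $V$ has a zero $\xi^*\neq0$ at which $DV$ has five eigenvalues with negative real part. The remaining eigenvalue is $0$, with eigenvector $(ik\xi^*_k)_k$.
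\end{lemma}

\pf Since $B_{1,12}B_{2,11}<0$, we can define real numbers
$$c_1=(-B_{1,12}B_{2,11})^{-1/2},\qquad c_2=-\frac1{2B_{1,12}},\qquad c_3=\frac23B_{3,12}c_1c_2 .$$
The substitution $\xi_j=-i(1+\kappa)\kappa^{-1/2}c_ju_j$, $j=1,2,3$, transforms $\xi'=V(\xi)$ into
\begin{eqnarray*}
u_1'&=&-u_1+\bar u_1u_2-b_1\bar u_2u_3,\\
u_2'&=&-4u_2+u_1^2-b_2\bar u_1u_3,\\
u_3'&=&-9u_3+u_1u_2 .
\end{eqnarray*}
For $(b_1,b_2)=(2,0)$, the point $u^*=(2\sqrt3,3,2/\sqrt3)$ is a zero. Writing $u_j=u_j^*(1+x_j+iy_j)$, we find that the linearization acts on $x$ and on $y$ by the matrices
$$\begin{pmatrix}2&1&-2\\8&-4&0\\9&9&-9\end{pmatrix},\qquad
\begin{pmatrix}-4&5&-2\\8&-4&0\\9&9&-9\end{pmatrix}.$$
Their characteristic polynomials are $z^3+11z^2+20z+72$ and $z(z+6)(z+11)$. The roots of the first have negative real part, because $11\cdot20>72$. In particular the first matrix is invertible, so a real zero persists for nearby $(b_1,b_2)$. The five stable eigenvalues persist by continuity, and the eigenvalue $0$ by rotation invariance. \qed

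The geometric input for Theorem \ref{main} is the next proposition, which is proved in Section 3.

\begin{proposition}\label{geom}
Let $n\geq2$. There exist $\mu,P,P'$ as above with $(b_1,b_2)\in\cU$, a sequence $0<\Lambda_1<\Lambda_2<\cdots$ tending to infinity, and, for $\e$ in a sequence tending to $0$, products $X_\e$ of $n$ compact curves with $Ric(\om)=-\om$, such that the following holds.

{\rm (a)} The injectivity radius of $X_\e$ is bounded below, and its volume is at most $C\e^{-2}$.

{\rm (b)} Let $a_1\leq a_2\leq\cdots$ be the positive eigenvalues of $A$. For each $m$ we have $\e^{-2}a_m\to\Lambda_m$. There are corresponding real eigenfunctions $\phi_m$, with $\la\phi_m\phi_{m'}\ra=\delta_{mm'}$, such that for all $m$ and $l$
$$\|\phi_m\|_{C^0}\leq C_m,\qquad\|\ddb\phi_m\|_{C^l}\leq C_{m,l}\,\e^2 .$$

{\rm (c)} Three of the $\phi_m$, denoted by $e_1,e_2,e_3$, have eigenvalues exactly $\e^2,4\e^2,9\e^2$. For each of the coefficients in (\ref{B}),
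$$\e^{-4}\big\la e_i\,(\ddb e_j,\ddb e_k)\big\ra\to B_{i,jk}.$$

{\rm (d)} If $\pm\sqrt{\Lambda_m}\pm\sqrt{\Lambda_{m'}}$ is a non-zero integer for some choice of signs, then $\Lambda_m$ and $\Lambda_{m'}$ belong to $\{1,4,9\}$.
\end{proposition}

\section{Construction of the Manifolds}

The low spectrum of our curves will be modeled on that of a vibrating string. We first choose two strings, and then approximate them by curves.

\subsection{Strings}

Let $r$ be a finite positive measure on $[0,1]$, and let $v_s={\bf 1}_{[0,s]}-s$. On the functions of mean zero in $L^2(0,1)$, consider the compact non-negative operator
$$K_rg=\int_0^1(g,v_s)_{L^2}\,v_s\;r(ds).$$
We denote its positive eigenvalues by $1/\mu_1(r)\geq1/\mu_2(r)\geq\cdots$, and its normalized eigenfunctions by $\Phi_j$. The operator $K_r$ depends continuously in norm on $r$, for the weak topology of measures, and $\|K_rg\|_{L^\infty}\leq r([0,1])\|g\|_{L^2}$. Hence simple eigenvalues, and the triple products $\int\Phi_i\Phi_j\Phi_k$ of their eigenfunctions, depend continuously on $r$.

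If $r$ is a positive continuous function, then $(K_rg)'=-r\int_0^sg$. The $\Phi_j$ are then the non-constant Neumann eigenfunctions of $-(\Phi'/r)'=\mu\Phi$, and the spectrum is simple. With $\ell(s)=\int_0^sr$, we also have
\begin{equation}\label{kernel}
K_rg(s)=-\frac12\int_0^1|\ell(s)-\ell(s')|\,g(s')\,ds'+{\rm const}.
\end{equation}

\begin{lemma}\label{subm}
For every $m$, the map $r\mapsto(\mu_1(r),\dots,\mu_m(r))$ is a submersion on the space of positive $C^1$ functions.
\end{lemma}

\pf The variation of $1/\mu_j$ is $\int Y_j\,\delta r$, where $Y_j=G_j^2$ and $G_j=\int_0^s\Phi_j$. We must show that the $Y_j$ are linearly independent. From $G_j''=-\mu_jrG_j$ we obtain
$$Y_j'''=-4\mu_j\sqrt r\,(\sqrt r\,Y_j)' .$$
If $\sum c_jY_j=0$, it follows that $\sqrt r\sum c_j\mu_jY_j$ is constant, and it vanishes at $s=0$. By iteration, $\sum c_j\mu_j^kY_j=0$ for all $k$. As the $\mu_j$ are distinct, all $c_j$ vanish. \qed

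\begin{lemma}\label{string}
There exist $0<\mu<3/4$ and positive $C^1$ functions $r,\tilde r$ such that the eigenvalues $\mu_j=\mu_j(r)$ and $\nu_j=\mu_j(\tilde r)$ have the following properties.

{\rm (a)} $\mu_1=\mu$, $\mu_2=4$, $\mu_3=8+\mu$, and $\nu_1=1-\mu$.

{\rm (b)} The numbers $P=\int\Phi_1^2\Phi_2$ and $P'=\int\Phi_1\Phi_2\Phi_3$ associated with $r$ are non-zero, and $(b_1,b_2)\in\cU$.

{\rm (c)} The numbers $\mu,\mu_4,\mu_5,\dots,\nu_2,\nu_3,\dots$ are algebraically independent over ${\mathbb Q}$.
\end{lemma}

\pf By (\ref{b}), the ratio $b_2/b_1$ depends only on $\mu$, and tends to $0$ with $\mu$. We fix a transcendental $\mu>0$ so small that $b_1=2$ implies $(b_1,b_2)\in\cU$.

Let $d=(d_1,d_2,d_3)$ range over a small closed ball ${\cal B}$ centered at $d^*=(\mu,4,8+\mu)$. For a fixed $c>0$ and small $\delta>0$, consider the atomic measure
$$r=\sum_{j=1}^3\frac1{d_js_j}\,\delta_{s_j},\qquad s_1=\delta,\quad s_2=\delta^2,\quad s_3=c\delta^3 .$$
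All limits below are as $\delta\to0$, and are uniform in $d$. The three vectors $v_{s_j}/\sqrt{s_j}$ are asymptotically orthonormal. Therefore $\mu_j(r)\to d_j$ for $j=1,2,3$, and, with suitable signs, the coefficient of $v_{s_j}$ in $\hat\Phi_j=\sqrt{s_j}\,\Phi_j$ tends to $1$. Moreover,
$$K_rv_{s_i}=\sum_j\frac{\min(s_i,s_j)-s_is_j}{d_js_j}\,v_{s_j},$$
and the coefficient on the right tends to $1/d_j$ if $i\leq j$, and to $0$ if $i>j$. The eigenvectors of this triangular limit are easily found. We record a step function by its values on the intervals $(s_1,1]$, $(s_2,s_1]$, $(s_3,s_2]$, $[0,s_3]$. Then
$$\hat\Phi_1\to(0,1,p_1,p_1p_2),\qquad\hat\Phi_2\to(0,0,1,p_3),\qquad\hat\Phi_3\to(0,0,0,1),$$
where
$$p_1=\frac{d_2}{d_2-d_1},\qquad p_2=\frac{d_3}{d_3-d_1},\qquad p_3=\frac{d_3}{d_3-d_2}$$
are all greater than $1$. Expand products in the orthogonal basis $1,\hat\Phi_1,\hat\Phi_2,\hat\Phi_3$ of the step functions. The coefficient of $\hat\Phi_2$ in $\hat\Phi_1^2$ is $s_1P/\sqrt{s_2}=P$, and the coefficient of $\hat\Phi_3$ in $\hat\Phi_1\hat\Phi_2$ is $\sqrt{s_1s_2/s_3}\,P'=P'/\sqrt c$. Reading off these coefficients from the limiting vectors gives
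$$P\to p_1(p_1-1)\neq0,\qquad P'\to\sqrt c\;p_1p_3(p_2-1)\neq0 .$$
We choose $c$ so that these limits give $b_1=2$ at $d=d^*$. If ${\cal B}$ is small, and then $\delta$ is small, (b) holds for all $d\in{\cal B}$.

Next we replace the three Dirac masses by narrow smooth bumps, and add a small positive constant. This yields a continuous family $r_d$ of smooth positive functions satisfying (b), for which $(\mu_1,\mu_2,\mu_3)(r_d)$ differs from $d$ by less than the radius of ${\cal B}$. By Brouwer's theorem, the value $d^*$ is attained. Taking for $\tilde r$ the constant $\pi^2/(1-\mu)$, we obtain (a) and (b).

By Lemma \ref{subm}, the pairs $(r,\tilde r)$ satisfying (a) form a Banach manifold, on which the map $(\mu_4,\dots,\mu_m,\nu_2,\dots,\nu_m)$ is open for every $m$. The zero set of any non-zero polynomial in these functions, with coefficients in ${\mathbb Q}(\mu)$, is therefore closed and nowhere dense. There are countably many such polynomials, and (b) is an open condition. Thus (c) follows from Baire's theorem. \qed

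\subsection{Long hyperelliptic curves}

Let $r$ be a positive continuous function on $[0,1]$, and $N\geq6$ an even integer. Put $x_j=N\ell(j/N)$ for $1\leq j\leq N$. We denote by $\Sigma_N(r)$ the compact curve
$$w^2=\prod_{j=1}^N(z-e^{x_j}),$$
equipped with the metric satisfying $Ric(\om)=-\om$. Its area is $2\pi(N-4)$.

\begin{lemma}\label{hyper}
Suppose that $r_N$ converges uniformly to a positive continuous function $r$ as $N\to\infty$. Then the injectivity radius of $\Sigma_N(r_N)$ is bounded below. For each $j\geq1$, the $j$-th positive eigenvalue of $A$, multiplied by $N^2$, tends to $\mu_j(r)$. The eigenfunctions $f_j$ with $\la f_j^2\ra=1$ satisfy
$$\|f_j\|_{C^0}\leq C_j,\qquad\|df_j\|_{C^l}\leq C_{j,l}N^{-1},$$
and, with suitable signs, $\la f_if_jf_k\ra\to\int_0^1\Phi_i\Phi_j\Phi_k$.
\end{lemma}

\pf We write $\ell_N$ for the primitive of $r_N$, and $\log z=x+iy$. The metric is invariant under $w\mapsto-w$, so $\om=\rho\,dx\wedge dy$ for a function $\rho$ on the cylinder $\C/2\pi i{\mathbb Z}$.

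\smallskip
{\it Step 1: the metric.} Let $d$ be the distance on the cylinder to the set $\{x_j\}$, and let $\rho_0=e^{-2d}(1+d^{-1})$. The gaps $x_{j+1}-x_j$ lie between two positive constants. Hence each point of the curve is the center of an embedded holomorphic unit disc on which $\rho_0\,dx\wedge dy$ is uniformly comparable to the Euclidean area form. To see this, use the coordinate $\sqrt{\log z-x_j}$ near a branch point, and the coordinates $e^{-x_1}z$ and $e^{x_N}/z$ near the two ends. We claim that
\begin{equation}\label{rho}
C^{-1}\rho_0\leq\rho\leq C\rho_0 .
\end{equation}
The upper bound is the Schwarz lemma for these discs. For the lower bound at a given point, choose five consecutive branch points which include the nearest one. The sphere with cone angle $\pi$ at these five points has a metric of the same constant negative curvature as $\om$. Its pull-back to the curve is smooth, with zeros at the other branch points, so it is at most $\om$ by the Ahlfors-Schwarz lemma. Up to translation in $x$, the five points range over a compact set of configurations. The cone metric is therefore at least $C^{-1}\rho_0\,dx\wedge dy$ at the given point, and (\ref{rho}) follows.

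By (\ref{rho}), each of the discs above contains a metric ball of definite radius about its center. This bounds the injectivity radius from below. Also, every point is at bounded distance from a branch point.

\smallskip
{\it Step 2: the area.} On the cylinder we have $\ddb\log\rho=\rho\,dx\wedge dy-\pi\sum_j\delta_{x_j}$. If $g$ is smooth with compact support in $(0,\ell(1))$, it follows from (\ref{rho}) that
$$\int_{\Sigma_N}g(x/N)\,\om=2\pi\sum_jg(x_j/N)+O(N^{-1}).$$
Let $\hat x$ be the point of $[0,x_N]$ nearest to $x$, and define $s:\Sigma_N\to[0,1]$ by $\hat x=N\ell_N(s)$. Since the total area is $2\pi(N-4)$, the push-forward by $s$ of the normalized area measure converges weakly to Lebesgue measure.

\smallskip
{\it Step 3: odd eigenfunctions.} Let $f$ be an eigenfunction with eigenvalue $a$ which is odd under $w\mapsto-w$, normalized by $\max f=\max|f|=1$. The non-negative function $1-f$ satisfies $|A(1-f)|\leq a$. It vanishes at some point, and equals $1$ at a branch point a bounded distance away. The Harnack inequality gives $1\leq Ca$. So all small eigenvalues belong to even functions.

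\smallskip
{\it Step 4: even eigenfunctions.} For an even function $g$ of mean zero,
$$A^{-1}g=-\frac1{4\pi}\int_{\Sigma_N}\log|z-z'|^2\,g(z')\,\om(z')+{\rm const}.$$
We use the identities
\begin{eqnarray*}
\log|z-z'|^2&=&x+x'+|x-x'|+\log\big|1-e^{-|x-x'|+i(y-y')}\big|^2,\\
|x-x'|&=&|\hat x-\hat x'|+|x-\hat x|+|x'-\hat x'|-2\tau(x,x').
\end{eqnarray*}
Here $\tau=\min(|x-\hat x|,|x'-\hat x'|)$ if $x$ and $x'$ lie in the same component of $\R\setminus[0,x_N]$, and $\tau=0$ otherwise. Terms depending on only one of the two points contribute a constant. The last term of each identity is a symmetric kernel whose $L^1(\om)$ norm in either variable is uniformly bounded, by (\ref{rho}). Therefore
\begin{equation}\label{green}
N^{-2}A^{-1}g=-\frac{N-4}{2N}\,\big\la\,|\ell_N(s)-\ell_N(s')|\,g\,\big\ra'+N^{-2}Sg+{\rm const},
\end{equation}
where the mean is taken in the primed variable, and $S$ is uniformly bounded on $L^2$ and on $L^\infty$.

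Compare (\ref{green}) with (\ref{kernel}). The kernels converge uniformly, and the measures converge weakly by Step 2. Approximating the kernel uniformly by polynomials, we see that the $j$-th largest eigenvalue of $N^{-2}A^{-1}$ tends to $1/\mu_j(r)$.

Applied to $g=f_j$, (\ref{green}) shows first that $\|f_j\|_{C^0}\leq C_j$. It then shows that $f_j=\Psi_N(s)+O(N^{-2})$, where the functions $\Psi_N$ are uniformly Lipschitz on $[0,1]$. Every uniform limit of $\Psi_N$ is a normalized eigenfunction of $K_r$ for the eigenvalue $1/\mu_j$, and hence equals $\pm\Phi_j$. This gives the convergence of the triple products. Finally, the oscillation of $f_j$ on any unit ball is $O(N^{-1})$, and $Af_j=O(N^{-2})$. The bounds for $df_j$ follow from interior elliptic estimates. \qed

\subsection{Proof of Proposition \ref{geom}}

Take $r$ and $\tilde r$ from Lemma \ref{string}, and set $\e=1/N$. By Lemma \ref{subm}, there is a continuous family $r_y$, for $y$ in a small closed ball about $0$ in $\R^3$, with $r_0=r$ and
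$$(\mu_1,\mu_2,\mu_3)(r_y)=(\mu,4,8+\mu)+y .$$
For fixed $N$, the eigenvalues of $\Sigma_N(r_y)$ depend continuously on $y$. By Lemma \ref{hyper}, the first three positive ones, multiplied by $N^2$, converge to $(\mu,4,8+\mu)+y$ uniformly in $y$. Brouwer's theorem provides $y_N\to0$ such that, on $\Sigma=\Sigma_N(r_{y_N})$, they are exactly $\mu\e^2$, $4\e^2$ and $(8+\mu)\e^2$. In the same way, there are constants $c_N\to1$ such that the first positive eigenvalue of $\Sigma'=\Sigma_N(c_N\tilde r)$ is exactly $\nu\e^2$, where $\nu=1-\mu$. We define
$$X_\e=\Sigma\times\Sigma'\times Y,$$
where $Y$ is a fixed product of $n-2$ curves of genus two. Part (a) is now clear.

The limits of the rescaled eigenvalues are the numbers $\mu_i+\nu_j$, with $i,j\geq0$ and $\mu_0=\nu_0=0$. Each is an affine function, with integer coefficients, of the independent numbers in Lemma \ref{string}(c). These affine functions are pairwise distinct. The only constant ones are $0$ and
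$$\mu_1+\nu_1=1,\qquad\mu_2=4,\qquad\mu_3+\nu_1=9 .$$
Let $\Lambda_m$ be the non-zero limits, in increasing order. If $\pm\sqrt\Lambda\pm\sqrt{\Lambda'}=k$ is a non-zero integer, then
$$(\Lambda-\Lambda')^2-2k^2(\Lambda+\Lambda')+k^4=0 .$$
This must hold as an identity of polynomials. Its quadratic part shows that $\Lambda-\Lambda'$ is constant, and its linear part then shows that $\Lambda+\Lambda'$ is constant. This proves (d).

For fixed $m$ and small $\e$, the eigenfunction $\phi_m$ is a product $fh$ of low eigenfunctions of $\Sigma$ and $\Sigma'$. The components of $\ddb(fh)$ are $h\Delta f$, $f\Delta h$, $\p f\otimes\bar\p h$ and its conjugate. By Lemma \ref{hyper} they are $O(\e^2)$, together with their derivatives. This proves (b).

Finally, let $h$ be the first non-constant eigenfunction of $\Sigma'$, and put
$$e_1=f_1h,\qquad e_2=f_2,\qquad e_3=f_3h .$$
For $k=1,3$ we have $(\ddb e_k,\ddb e_2)=4\mu_k\e^4f_kf_2h$. This gives the values of $B_{1,12}$, $B_{3,12}$ and $B_{1,23}$. Next,
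$$(\ddb e_1,\ddb e_k)=\e^4(\mu_1\mu_k+\nu^2)f_1f_kh^2+\big[\Delta(f_1f_k)+\e^2(\mu_1+\mu_k)f_1f_k\big]\,|\p h|^2 .$$
We multiply by $f_2$, integrate, and use $\la|\p h|^2\ra=\nu\e^2$. The result is
\begin{eqnarray*}
\e^{-4}\big\la e_2(\ddb e_1,\ddb e_k)\big\ra&=&\big[(\mu_1+\nu)(\mu_k+\nu)-4\nu\big]\la f_1f_2f_k\ra\\
&=&(k^2-4\nu)\la f_1f_2f_k\ra .
\end{eqnarray*}
This gives the values of $B_{2,11}$ and $B_{2,13}$, and proves (c). \qed

\section{Existence and Stability of the Periodic Solutions}

In this section $X=X_\e$ and $|\lambda|\leq\e^3$. We look for a solution of (\ref{wave}) which is $2\pi$-periodic in the variable $\theta=\Omega t$, where
$$\Omega=\sqrt\kappa\,\e+\frac{1+\kappa}2\,\e^2\sigma,\qquad|\sigma|\leq1,$$
and $\sigma$ is an unknown. All constants, and all terms $o(\cdot)$ as $\e\to0$, are uniform in $\lambda$ and $\sigma$.

\subsection{Estimates for the linear operator}

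Fix an integer $L\geq l+n+4$. Let $\|\cdot\|$ be the Sobolev norm $H^L$ for tensors on $X\times S^1$, taken with respect to the volume measure of total mass $1$. These manifolds have uniformly bounded geometry and volume $O(\e^{-2})$. Hence
\begin{equation}\label{sob}
\|T\|_{C^{l+3}}\leq C\e^{-1}\|T\|,\qquad\|T\otimes T'\|\leq C\min\big(\|T\|_{C^L},\e^{-1}\|T\|\big)\|T'\| .
\end{equation}
For a function $\chi=\sum\chi_{mk}\phi_me^{ik\theta}$ with mean zero on $X$, we use the uniformly equivalent norm given by $\|\chi\|^2=\sum(1+a_m+k^2)^L|\chi_{mk}|^2$.

For $\beta\in\C$, let $\cL_\beta\chi=e^{-\beta t}\cL(e^{\beta t}\chi)$. This operator multiplies $\chi_{mk}$ by $p(a_m,\beta+ik\Omega)$, where
$$p(a,\zeta)=\zeta^2+\big((1+\kappa)a-\lambda\big)\zeta+q(a),\qquad q(a)=\kappa(a^2+a).$$
We also set $W(a,\zeta)=|\zeta|^2+a|\zeta|+a+a^2$, and denote by $\|\chi\|_\beta$ the norm of the function with coefficients $W(a_m,\beta+ik\Omega)\chi_{mk}$. The norms $\|\cdot\|_0$ for different $\sigma$ are uniformly equivalent. The Hodge Laplacian commutes with $\ddb$, and $\|\ddb\chi\|_{L^2}=\|A\chi\|_{L^2}$. Since the curvature is bounded and parallel, it follows that
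\begin{equation}\label{jet}
\|J_\beta\chi\|\leq C\|\chi\|_\beta,\qquad{\rm where}\quad J_\beta\chi=e^{-\beta t}J(e^{\beta t}\chi).
\end{equation}

Let $E$ be the span of the six functions $e_{|k|}e^{ik\theta}$, $k\in I$. We write $\Pi_E$ for the orthogonal projection onto $E$, and $\Pi^\perp=\Pi-\Pi_E$. We shall consider $\beta$ in the half-strip
$${\cal S}=\{{\rm Re}\,\beta\geq0,\ |{\rm Im}\,\beta|\leq\Omega/2\},$$
and we abbreviate $w_{mk}=(W/|p|)(a_m,\beta+ik\Omega)$.

\begin{lemma}\label{lin}
{\rm (a)} For $\beta\in{\cal S}$ we have $w_{mk}\leq C/\e$.

{\rm (b)} Suppose that, along a sequence $\e\to0$, we are given $\beta\in{\cal S}$ and $(m,k)$ with $w_{mk}\geq c/\e$ for a fixed $c>0$. Then $m$ and $k$ are bounded, and
$$\beta+ik\Omega=\pm i\sqrt{\kappa a_m}+O(\e^2).$$

{\rm (c)} If $g=\Pi^\perp g$, then $\|\cL^{-1}g\|_0\leq o(\e^{-1})\|g\|$. If in addition $g$ involves only frequencies $|k|\leq6$, then $\|\cL^{-1}g\|_0\leq C\|g\|$.
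\end{lemma}

\pf Let $a=a_m\geq C^{-1}\e^2$ and ${\rm Re}\,\zeta\geq0$. For $\zeta\neq0$, the real part of $p/\zeta$ is at least $(1+\kappa)a-\lambda\geq a$. Hence $|p|\geq a|\zeta|$ and $|\zeta^2+q|\leq2|p|$. We deduce that
\begin{equation}\label{symbol}
\frac W{|p|}\leq C\min\Big\{\frac{|\zeta|^2+q}{|\zeta^2+q|},\ 1+a^{-1/2}\Big\}.
\end{equation}
Indeed, the first bound is immediate. It is at most $3C$ unless $q/2\leq|\zeta|^2\leq2q$, and in that range $W\leq Cq$ and $|p|\geq a\sqrt{q/2}$, which gives the second bound. Part (a) follows.

In the situation of (b), the second bound gives $a_m\leq C\e^2$, so $m$ is bounded. The first gives $|\zeta^2+q|\leq C\e(|\zeta|^2+q)$ for $\zeta=\beta+ik\Omega$. Thus $\zeta=\pm i\sqrt q+O(\e^2)$, and (b) follows.

If the first claim of (c) failed, then (b) with $\beta=0$ would give a pair $(m,k)$, not belonging to $E$, with $k=\pm\sqrt{\Lambda_m}$. This contradicts Proposition \ref{geom}(d). For the second claim, note that $k^2\neq\Lambda_m$ for all pairs outside $E$, and that $\Lambda_m\to\infty$. So the first bound in (\ref{symbol}) is uniformly bounded on those pairs with $|k|\leq6$. \qed

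On $E$ itself, a direct expansion gives, for $k\in I$ and bounded $y\in\C$,
\begin{equation}\label{expand}
p\Big(k^2\e^2,\ ik\sqrt\kappa\,\e+\frac{1+\kappa}2\e^2y\Big)=\gamma_k\,\e^3\,(y+k^2)+O(\e^4),
\end{equation}
where $\gamma_k=ik\sqrt\kappa\,(1+\kappa)$.

\subsection{Estimates for the nonlinear terms}

For $\xi$ in a fixed bounded neighborhood of the point $\xi^*$ of Lemma \ref{ode}, let
$$\varphi_\xi=\e^{-1}\sum_{k\in I}\xi_k\,e^{ik\theta}e_{|k|}.$$
By Proposition \ref{geom}(b), $\|J\varphi_\xi\|_{C^L}\leq C\e$. We write $\cN'_\beta(\varphi)\chi=e^{-\beta t}D\cN(\varphi)(e^{\beta t}\chi)$, and define $\cQ'_\beta$ in the same way. For a function $g$ on $X\times S^1$, $g_{mk}$ denotes its coefficient along $\phi_me^{ik\theta}$.

\begin{lemma}\label{nonlin}
Fix $C_0$, and let $\varphi=\varphi_\xi+\psi$ with $\|\psi\|_0\leq C_0\e^2$. For small $\e$ and all $\beta$, with constants depending on $C_0$,
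\begin{eqnarray}
\|\cN(\varphi)-\cQ(\varphi)\|&\leq&C\e^3,\label{n1}\\
\|\cN'_\beta(\varphi)\chi\|+\|\cQ'_\beta(\varphi)\chi\|&\leq&C\e\|\chi\|_\beta,\label{n2}\\
\big|\big(\cN'_\beta(\varphi)\chi-\cQ'_\beta(\varphi_\xi)\chi\big)_{mk}\big|&\leq&C_m\e^2\|\chi\|_\beta .\label{n3}
\end{eqnarray}
\end{lemma}

\pf By (\ref{sob}) and (\ref{jet}), we have $\|J\varphi\|\leq C\e$, and multiplication by $J\varphi=J\varphi_\xi+J\psi$ is an operator of norm at most $C\e$ on $H^L$. Summing the power series for $\cN$ gives (\ref{n1}) and (\ref{n2}), and also
$$\|\cN'_\beta(\varphi)\chi-\cQ'_\beta(\varphi)\chi\|\leq C\e^2\|\chi\|_\beta .$$
The remaining term in (\ref{n3}) is $\cQ'_\beta(\psi)\chi$, which is bilinear in $J\psi$ and $J_\beta\chi$. Its $L^1$ norm is at most $C\e^2\|\chi\|_\beta$, and $\phi_m$ is bounded. \qed

We also need the component of $\cQ(\varphi_\xi)$ along $E$. Only the first term in (\ref{quad}) contributes at order $\e^2$. The second is $O(\e^3)$, since a time derivative produces a factor $\Omega$. The third is $O(\e^4)$, since $Ae_j=j^2\e^2e_j$. The fourth contributes $O(\e^4)$ after integrating by parts against $e_j$. By Proposition \ref{geom}(c), the coefficient of $\cQ(\varphi_\xi)$ along $e_{|k|}e^{ik\theta}$ is therefore
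\begin{equation}\label{Qcoef}
-\kappa\e^2\sum_{j+j'=k}B_{|k|,|j||j'|}\,\xi_j\xi_{j'}+o(\e^2).
\end{equation}
For the same reasons, the polarized form of (\ref{Qcoef}) holds for $\cQ'_\beta(\varphi_\xi)$ acting on $E$, provided that $\beta=O(\e^2)$.

\subsection{Construction of the periodic solution}

We seek a real solution $\varphi=\varphi_\xi+\psi$ with $\psi=\Pi^\perp\psi$. The component of (\ref{wave}) orthogonal to $E$ reads
$$\psi=\Theta(\psi):=\cL^{-1}\Pi^\perp\cN(\varphi_\xi+\psi).$$
The function $\cQ(\varphi_\xi)$ has norm $O(\e^2)$, and involves only frequencies $|k|\leq6$. Lemma \ref{lin}(c) and (\ref{n1}) then give $\|\Theta(0)\|_0\leq C_1\e^2$ for a fixed $C_1$. On the ball $\|\psi\|_0\leq2C_1\e^2$, Lemma \ref{lin}(c) and (\ref{n2}) show that $\Theta$ has Lipschitz constant $o(\e^{-1})\cdot C\e=o(1)$. So $\Theta$ has a unique fixed point $\psi$ in this ball, and it depends continuously on $(\xi,\sigma)$.

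It remains to solve the component of (\ref{wave}) along $E$. By (\ref{n1}) and (\ref{n2}), $\cN(\varphi_\xi+\psi)=\cQ(\varphi_\xi)+O(\e^3)$. We use (\ref{expand}) with $y=ik\sigma$, together with (\ref{Qcoef}). After division by $\gamma_k\e^2$, the equations become
\begin{equation}\label{reduced}
ik\sigma\xi_k-V_k(\xi)+o(1)=0,\qquad k=1,2,3,
\end{equation}
where the error term is continuous in $(\xi,\sigma)$ and tends to $0$ uniformly.

We restrict $\xi$ to a real hyperplane through $\xi^*$ transverse to the vector $(ik\xi_k^*)_k$. Then (\ref{reduced}) consists of six real equations in six real unknowns. By Lemma \ref{ode}, $(\xi^*,0)$ is a non-degenerate zero of the limiting system, because $0$ is an algebraically simple eigenvalue of $DV(\xi^*)$ with eigenvector $(ik\xi_k^*)_k$. By invariance of the Brouwer degree, (\ref{reduced}) has solutions $(\xi,\sigma)$ for all small $\e$, and they can be chosen to tend to $(\xi^*,0)$.

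From now on, $\varphi$ denotes the resulting solution of (\ref{wave}), and $T=2\pi/\Omega$ its period. It is not stationary, since $\xi\neq0$. By (\ref{sob}), $\|J\varphi\|_{C^{l+3}}\leq C\e$. The corresponding forms $\om_t$ and $\alpha_t$ thus differ from $\om$ and $-(1+\lambda)\om$ by $O(\e)$ in $C^l$. They are smooth by parabolic regularity for the system (\ref{system}) below. This proves part (a) of Theorem \ref{main}, with $\lambda_0=\e^3$ and $\e$ small.

\subsection{The Floquet exponents}

The linearization of (\ref{wave}) at $\varphi$ has a solution $e^{\beta t}\chi$, with $\chi$ of period $T$, exactly when
$$\cP_\beta\chi:=\cL_\beta\chi-\Pi\cN'_\beta(\varphi)\chi=0 .$$
The multipliers $e^{\beta T}$ of modulus at least $1$ correspond to $\beta\in{\cal S}$. The function $\chi=\dot\varphi$ is a solution for $\beta=0$.

\begin{lemma}\label{floq1}
There is a constant $C_2$ such that, for small $\e$, the operator $\cP_\beta$ is injective for all $\beta\in{\cal S}$ with $|\beta|\geq C_2\e^2$.
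\end{lemma}

\pf Otherwise there is a sequence $\e\to0$, with $\beta\in{\cal S}$ and $|\beta|/\e^2\to\infty$, and with $\cP_\beta\chi=0$ and $\|\chi\|_\beta=1$. By (\ref{n2}), $\|\cL_\beta\chi\|\leq C\e$, so $\sup w_{mk}\geq c/\e$ for some $c>0$. By Lemma \ref{lin}(b), we can pass to a subsequence along which, for a fixed pair $(m,k)$ and a fixed sign,
\begin{equation}\label{near}
\beta+ik\Omega=\pm i\sqrt{\kappa a_m}+O(\e^2).
\end{equation}
Suppose that $\Lambda_m=j^2$ with $j\in\{1,2,3\}$. Then $a_m=j^2\e^2$, and the right hand side is $\pm ij\Omega+O(\e^2)$. As $|{\rm Im}\,\beta|\leq\Omega/2$, this forces $k=\pm j$ and $\beta=O(\e^2)$, which has been excluded. Thus $\Lambda_m\notin\{1,4,9\}$.

If a pair $(m',k')$ also satisfies (\ref{near}) along a further subsequence, then $k-k'$ is of the form $\pm\sqrt{\Lambda_m}\pm\sqrt{\Lambda_{m'}}$. Proposition \ref{geom}(d) gives $k'=k$, and then $m'=m$. By Lemma \ref{lin}(b) again, the supremum of $w_{m'k'}$ over all other pairs is $o(\e^{-1})$. Therefore
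$$\chi=\chi'+\chi'',\qquad\chi'=\chi_{mk}\phi_me^{ik\theta},\qquad\|\chi''\|_\beta=o(1).$$
Now $\varphi_\xi$ has no Fourier component of frequency $0$, so $(\cQ'_\beta(\varphi_\xi)\chi')_{mk}=0$. By (\ref{n2}) and (\ref{n3}), it follows that
$$(\cL_\beta\chi)_{mk}=(\cN'_\beta(\varphi)\chi)_{mk}=o(\e).$$
Lemma \ref{lin}(a) then gives $\|\chi'\|_\beta=o(1)$, which contradicts $\|\chi\|_\beta=1$. \qed

\begin{lemma}\label{floq2}
For small $\e$, the multiplier $1$ is algebraically simple, and all other multipliers have modulus less than $1$.
\end{lemma}

\pf In view of Lemma \ref{floq1}, we may write $\beta=\frac{1+\kappa}2\e^2y$, with $y$ in a fixed large disc. For such $\beta$ we have $\|\chi\|_\beta\leq C\|\chi\|_0$ and $|p(a,\zeta+\beta)-p(a,\zeta)|\leq C\e W(a,\zeta)$. Together with (\ref{n2}), this gives
$$\|(\cP_\beta-\cL)\chi\|\leq C\e\|\chi\|_0 .$$
By Lemma \ref{lin}(c), the block $\Pi^\perp\cP_\beta\Pi^\perp$ is invertible, with inverse of norm $o(\e^{-1})$. The two off-diagonal blocks have norm $O(\e)$, since $\cL$ is diagonal. Hence the Schur complement
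$$D(y)=\Pi_E\cP_\beta\Pi_E-\Pi_E\cP_\beta\Pi^\perp\big(\Pi^\perp\cP_\beta\Pi^\perp\big)^{-1}\Pi^\perp\cP_\beta\Pi_E$$
is holomorphic in $y$, and differs from its first term by an operator of norm $o(\e)$. The projection $\Pi_E$ maps $\ker\cP_\beta$ isomorphically onto $\ker D(y)$.

Write an element of $E$ as $\chi=\e^{-1}\sum_{k\in I}\eta_ke^{ik\theta}e_{|k|}$ with $\eta\in\C^6$, so that $\|\chi\|_0$ is comparable to $\e|\eta|$. We apply (\ref{expand}), (\ref{n3}) and the polarized form of (\ref{Qcoef}), and recall that $(\xi,\sigma)\to(\xi^*,0)$. The coefficient of $D(y)\chi$ along $e_{|k|}e^{ik\theta}$ is found to be
$$\gamma_k\e^2\Big[\big((y-DV(\xi^*))\eta\big)_k+o(1)|\eta|\Big],$$
where $DV(\xi^*)$ is extended complex linearly to $\C^6$. After multiplication by a non-zero constant, $\det D(y)$ thus converges uniformly to $\det(y-DV(\xi^*))$. By Lemma \ref{ode} and Hurwitz's theorem, $\det D$ has at most one zero with ${\rm Re}\,y\geq0$ in the disc, counted with multiplicity. The solution $\dot\varphi$ shows that this zero is $y=0$.

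It follows that $\ker\cP_0$ is one-dimensional, and that $D(y)^{-1}$ has a simple pole at $0$. A Jordan block for the multiplier $1$ would give a solution $t\dot\varphi+\chi_1$ of the linearized equation, with $\chi_1$ periodic. Then $\cP_\beta(\dot\varphi+\beta\chi_1)=O(\beta^2)$, and so $D(y)\Pi_E(\dot\varphi+\beta\chi_1)=O(y^2)$ as $y\to0$. Since $\Pi_E\dot\varphi\neq0$, this is incompatible with a simple pole. \qed

\subsection{Nonlinear stability}

We now fix $\e$ and prove part (b) of Theorem \ref{main}. The passage from Lemma \ref{floq2} to nonlinear stability is classical (see \cite[Chapter 9]{Lu}), and we recall the argument. Write $\alpha_t=-(1+\lambda)\om-\ddb F$ with $\la F\ra=0$. The flow is equivalent to
\begin{equation}\label{system}
\dot\varphi=\Pi\big(U+\lambda\varphi-F\big),\qquad\dot F=\kappa\,\Pi\big(\Delta_\varphi F+(1+\lambda)\tr_{\om_\varphi}\om\big),
\end{equation}
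and eliminating $F$ gives back (\ref{wave}). The linearization of (\ref{system}) has a triangular principal part, with diagonal entries $\Delta_\varphi$ and $\kappa\Delta_\varphi$. It is therefore parabolic, and satisfies the Schauder estimates.

Let $x(t)=(\varphi,F)$ be the periodic solution. By the implicit function theorem in parabolic H\"older spaces, for any fixed length of time, solutions with initial data near the orbit in $C^{2,\gamma}\times C^{2,\gamma}$ exist and depend smoothly on these data. The linearized period map is smoothing, hence compact. Its non-zero eigenvalues are the multipliers, so by Lemma \ref{floq2} it has spectral radius less than $1$ modulo $\R\dot x(0)$. Consequently there is an integer $m$ such that, for every $s$, the linearized evolution from time $s$ to time $s+mT$ sends each vector $h$ to $c\,\dot x(s)+h'$, with $|c|\leq C|h|$ and $|h'|\leq|h|/4$. The flow for time $mT$ then sends $x(s)+h$ to
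$$x(s+c)+h'+O(|h|^2).$$
For small $h$, the error is at least halved, while the phase changes by $O(|h|)$. By iteration, the solution exists for all time and approaches a time translate of $x$ exponentially fast in $C^{2,\gamma}$. Schauder estimates improve this to $C^\infty$. Finally, the $C^{2,\gamma}$ norm of normalized potentials is controlled by the $C^\gamma$ norm of the corresponding forms. This completes the proof of Theorem \ref{main}. \qed

\section{Monotone Energies and the Case of Riemann Surfaces}

We conclude with two restrictions on periodic solutions. The first explains why the examples had to be long: $\p_t\om_t$ is small in them, but its potential cannot be. The second shows that the dimension in Theorem \ref{main} is optimal. We denote by $v$ the function determined by $\p_t\om_t=\ddb v$ and $\int_Xv\,\om_t^n=0$.

\begin{theorem}\label{curves}
Let $\kappa>0$ and $\lambda\leq0$, and let $(\om_t,\alpha_t)$ be a periodic solution of the $\kappa$-LYZ flow satisfying (\ref{class}). The solution is stationary in each of the following cases:

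{\rm (a)} $v\geq-(1+\kappa)$ everywhere and at all times;

{\rm (b)} $X$ is a Riemann surface.
\end{theorem}

\pf All integrals and Laplacians are taken with respect to $\om_t$, unless indicated otherwise. Let ${\cal K}$ be the K-energy, normalized by $d{\cal K}/dt=-\int vR$. From (\ref{wave0}) and $\p_t\om_t^n=(\Delta v)\,\om_t^n$, we obtain
\begin{equation}\label{energy}
\frac d{dt}\Big(\kappa{\cal K}+\frac12\int v^2\Big)=-\int(1+\kappa+v)|\p v|^2+\lambda\int v^2 .
\end{equation}
In case (a), integration over a period gives $(1+\kappa+v)|\p v|^2\equiv0$. Hence $v$ is constant in space, and $\om_t$ is independent of $t$. By (\ref{flow1}), so is $\alpha_t$.

In case (b), write $\alpha_t=\tau\om_t$. Then $\tau=\Delta v+R-\lambda$, and
\begin{equation}\label{tau}
\dot\tau=\kappa\Delta\tau-\tau\Delta v,\qquad\dot v=\Delta v+\lambda v+\kappa\tau+c(t).
\end{equation}
We first show that $\tau$ does not change sign. Let $\tilde\tau$ solve the linear equation satisfied by $\tau$, with initial value $|\tau(0)|$. This equation preserves the integral. If $\tau(0)$ changed sign, the strong maximum principle would give $\tilde\tau>|\tau|$ for $t>0$. Then $\int|\tau|$ would be smaller after one period than at time $0$, which is impossible. Using the strong maximum principle and periodicity once more, we conclude that $\tau>0$ everywhere, or $\tau<0$ everywhere, or $\tau\equiv0$.

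In the first two cases, let $S=\int\tau\log|\tau|$. Let also $D=\frac12\int|\p v|^2$, and recall that the Dirichlet integral is conformally invariant. By (\ref{tau}),
\begin{eqnarray*}
\frac{dS}{dt}&=&-\kappa\int\frac{|\p\tau|^2}\tau-\int\tau\Delta v,\\
\frac{dD}{dt}&=&-\int(\Delta v)^2+\lambda\int|\p v|^2-\kappa\int\tau\Delta v .
\end{eqnarray*}
If $\tau<0$, then $\frac d{dt}(D-\kappa S)\leq-\int(\Delta v)^2$. If $\tau\equiv0$, the same inequality holds for $D$ alone. If $\tau>0$, we use the Liouville-entropy functional of \cite{FGP}. Write $\om_t=e^\phi\om_0$, and let
$${\cal E}=\int_X\Big(\frac12|\p\phi|^2_{\om_0}+R(\om_0)\phi\Big)\om_0 .$$
Then $d{\cal E}/dt=\int R\,\Delta v$, and hence
$$\frac d{dt}({\cal E}+S)\leq\int(R-\tau)\Delta v=-\int(\Delta v)^2 .$$
In all three cases, integration over a period gives $\Delta v\equiv0$, and the solution is stationary. \qed

\end{document}
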